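\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}
\newcommand{\CD}{\mathcal D}\newcommand{\CK}{\mathcal K}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title[Classification of difference Toda and Macdonald systems]
{On the classification of quantum difference Toda and Macdonald systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

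\begin{abstract}
We classify commutative algebras of $q$-difference operators with power series
coefficients which deform the invariants of a finite group acting on a torus and
obey a bound on Newton polytopes. Outside of type $G_2$, they are built from
one-variable operators, Macdonald--Koornwinder systems, and limits of the latter.
In simply-laced types we allow the variables to $q$-commute, and find exactly three
families: the Macdonald systems, the modified quantum difference Toda systems of
Gonin and Tsymbaliuk, and a Toda lattice of a second kind. In type $G_2$ we
construct a further family, which is not of Macdonald type.
\end{abstract}
\maketitle

\section{Introduction}

Building on~\cite{E,S,FT}, R.~Gonin and A.~Tsymbaliuk~\cite{GT} attached to a simple
Lie algebra of rank $\ell$ a collection of \emph{modified quantum difference Toda
systems}, and proved that their construction yields at most $3^{\ell-1}$ of them.
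That bound concerns one construction. Here we determine which integrable systems of
this shape exist at all, with no quantum group, root system or formula for the
hamiltonians given in advance.

The simplest case of our result is as follows. Let a finite group $W$ act on a
lattice $P$, and view the monomials $t^\mu$ $(\mu\in P)$ as $q$-shift operators in
variables $y$. Suppose that the algebra of $W$-invariant Laurent polynomials $f(t)$
is deformed to a commutative algebra of operators
\[
 D_f=\sum_{\mu\in P\cap\Newt(f)}a_{f,\mu}(y)\,t^\mu,\qquad D_f|_{y=0}=f,
\]
where $\Newt(f)$ is the Newton polytope and the $a_{f,\mu}$ are arbitrary formal
power series. If $W$ has no reflection subgroup of type $G_2$, then this family is
gauge equivalent to a product of one-variable systems, Macdonald--Koornwinder
systems, and their limits. Thus commutativity alone produces the root system and the
product formula for the $c$-function.

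To include the systems of~\cite{GT}, we let the Newton polytopes drift linearly with
the degree in $y$. In simply-laced types we also let the variables $y$ $q$-commute
in an arbitrary way. Besides the Macdonald systems and those of~\cite{GT}, exactly one
more family then appears. It exists in every type $A,D,E$ of rank at least two and has
polynomial coefficients. For $GL_3$ it is generated by $t_1t_2t_3$ and
\begin{equation}\label{example}
 \mathbf D_1=t_1+E(A+B)\,t_2+t_3,\qquad
 \mathbf D_2=E(B)\,t_1t_2+t_1t_3+E(A)\,t_2t_3.
\end{equation}
Here $E(u)=(1+u)(1+q^{1/2}u)$, $AB=q^{-1/2}BA$,
$t_kA=q^{\delta_{k1}-\delta_{k2}}At_k$ and $t_kB=q^{\delta_{k2}-\delta_{k3}}Bt_k$.
We have not found these \emph{Toda systems of the second kind} in the literature.

The closest earlier classifications are those of Kozlov--Treshchev~\cite{KT} for
classical exponential potentials and of Oshima~\cite{O} for Schr\"odinger operators
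of classical type. For difference operators, Byatt-Smith and Braden~\cite{BB} solved
the functional equation arising from Ruijsenaars' type $A$ ansatz. In one variable,
the Askey--Wilson operator is characterized by bispectrality~\cite{GH}, which we do
not assume. Further examples of difference Toda chains are given in~\cite{vDE,V}.
Our method is to study the residues of the Harish-Chandra series in the spectral
variable. The recursion they obey is classical in the Heckman--Opdam
theory~\cite{HO}, and the idea of recovering commuting operators from conditions of
this kind comes from Baker--Akhiezer functions, see~\cite{C}.

\medskip
The plan of the paper is the following.

$\bullet$ In Section~\ref{sec:wave}, we encode an integrable system by the residues
of its wave operator.

$\bullet$ In Section~\ref{sec:class}, we write down explicit residues and state the
existence and classification theorems, Theorems~\ref{existence} and~\ref{main}.

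$\bullet$ In Section~\ref{sec:toda}, we list all simply-laced systems up to gauge
and locate those of~\cite{GT} among them, see Theorem~\ref{toda}.

$\bullet$ In Section~\ref{sec:G2}, we show that type $G_2$ is a true exception, see
Theorem~\ref{G2}.

$\bullet$ The Appendices contain the proofs of Theorems~\ref{existence} and~\ref{main}.

\section{Integrable systems and wave operators}\label{sec:wave}

\subsection{Difference operators}
Fix $0<q<1$, a lattice $P$ and a finite group $W\subset GL(P)$. Put
$T=\operatorname{Hom}(P,\BC^\times)$ and $V=\operatorname{Hom}(P,\BR)$. For
$\beta\in V$, define $q^\beta\in T$ by $(q^\beta)^\mu=q^{\la\mu,\beta\ra}$. Let
$\Gamma\subset V$ be a submonoid such that, for some linear form $\hgt$, all the sets
$\{\beta\in\Gamma:\hgt\beta\le k\}$ are finite. Let $\omega$ be a real skew form
on $V$.

The algebra $\CD$ consists of the formal series $\sum_{\beta\in\Gamma}y^\beta f_\beta$
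with $f_\beta\in\BC[T]$, subject to
\[
 y^\beta y^\gamma=q^{\omega(\beta,\gamma)/2}y^{\beta+\gamma},\qquad
 f(t)\,y^\beta=y^\beta f(q^\beta t).
\]
For $\omega=0$, the $t^\mu$ are the usual shift operators. We also use series with
coefficients in $\BC(T)$.

\begin{Def}
A \textbf{system} is an algebra homomorphism $\BC[T]^W\to\CD$,
$f\mapsto D_f=\sum y^\beta f_\beta$, with $f_0=f$. It has \textbf{slope} $K$, where
$K\colon V\to P\otimes\BR$ is linear, if
$\Newt(f_\beta)\subset\Newt(f)+K\beta$ for all $f,\beta$.
\end{Def}

Only the restrictions of $K,\omega$ to the span of $\Gamma$ matter. Two systems are
\emph{conjugate} if they are conjugate by some $U\in\CD$ with constant term $1$. For a
given slope $K$, we call $U$ a \emph{gauge} if $U=\sum u_\beta y^\beta t^{K\beta}$,
where $u_\beta\in\BC$ and the sum is over $\beta$ with $K\beta\in P$. For $K=0$ a gauge
is just a power series in $y$.

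A \emph{monomial change} replaces $y^\beta$ by
$\chi(\beta)q^{\la M\beta,\beta\ra/2}y^\beta t^{M\beta}$, where $\chi$ is a
$\BC^\times$-valued character of $\Gamma$ and $M$ is linear with $M\Gamma\subset P$. It
replaces $K$ by $K-M$, and changes $\omega$ so as to preserve
\[
 \Omega(\beta,\gamma):=\omega(\beta,\gamma)+\la K\beta,\gamma\ra-\la K\gamma,\beta\ra .
\]

\subsection{Wave operators}
Write each reflection of $W$ as $s_a\xi=\xi-\la a,\xi\ra a^\vee$, with $a\in P$ and
$a^\vee$ a primitive cocharacter. The vectors $a$ form a reduced root system $\Phi$.
We have $a=e_a\bar a$ with $\bar a\in P$ primitive and $e_a\in\{1,2\}$.

A vector $\beta=ma^\vee$ with $a\in\Phi$, $m>0$ is called \emph{resonant}. For such
$\beta$ set
\[
 h_\beta=1-q^mt^a,\qquad H_\beta=\{h_\beta=0\},\qquad
 \Res_\beta\phi=(h_\beta\phi)|_{H_\beta}.
\]
Note that $H_\beta=\{t:q^\beta t=s_at\}$. It has $e_a$ components.

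\begin{Def}
A \textbf{wave operator} is a series $\Psi=\sum_{\delta\in\Gamma}y^\delta\psi_\delta$
with $\psi_0=1$, whose coefficients are rational with at most simple poles along the
$H_\beta$ ($\beta\in\Gamma$ resonant) and no other poles, and satisfy
\begin{equation}\label{R}
 \Res_\beta\psi_\delta=q^{\omega(\delta,\beta)/2}\,\psi_{\delta-\beta}(q^\beta t)\,c_\beta(t),
 \qquad c_\beta:=\Res_\beta\psi_\beta .
\end{equation}
We call the $c_\beta$ the \textbf{residues} of $\Psi$, and call $\beta$
\textbf{active} if $c_\beta\ne0$.
\end{Def}

Here and below, $\psi_\eta=0$ and $c_\eta=0$ for $\eta\notin\Gamma$. The right-hand
side of~\eqref{R} makes sense because $q^\beta H_\beta=H_{-\beta}$ and
$-\beta\notin\Gamma$. In short, \eqref{R} says $\Res_\beta\Psi=\Psi y^\beta c_\beta$.
So $U\Psi$ is a wave operator with the same residues whenever $U\in\CD$ has constant
term $1$.

For $\xi\in V$ let $\deg_\xi g=\max_{\mu\in\Newt(g)}\la\mu,\xi\ra$, extended additively
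to quotients. A rational function has \emph{slope} $\kappa\in P\otimes\BR$ if its
$\xi$-degree is at most $\la\kappa,\xi\ra$ for all $\xi$. The components of $H_{ma^\vee}$
are cosets of a subtorus, and on them we use the same definition with $\xi\in a^\perp$.
Slopes add under multiplication and are preserved by translations and by $\Res_\beta$.
A regular function with a slope is, on each component, a constant multiple of a
character.

\begin{Prop}\label{wave}
The formula $D_f=\Psi f\Psi^{-1}$ is a bijection between wave operators and systems.
The system has slope $K$ if and only if each $\psi_\delta$ has slope $K\delta$.
\end{Prop}

\begin{proof}
Given a system, let the $D_f$ act by left multiplication on series with rational
coefficients, truncated in height. They are commuting triangular matrices over
$\BC(T)$, with pairwise distinct diagonal characters $f\mapsto f(q^\delta t)$. Hence
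there is a unique $\Psi=1+\cdots$ with $D_f\Psi=\Psi f$, and the $\Psi y^\delta$ form an
eigenbasis.

For $\delta\neq0$ and $w\in W$, the locus $wt=q^\delta t$ contains a hypersurface only if
$w$ is a reflection and $\delta$ is resonant, in which case it is $H_\delta$. So $\Psi$ is
regular along all other hypersurfaces. Over the local ring of a component of $H_\beta$,
the generalized eigenspace of the character $f\mapsto f(t)$ is free with a basis
$v=1+\cdots$ and $\Psi y^\beta$. Writing $D_fv=vf+\Psi y^\beta u_f$, we get
\[
 \Psi=v+\Psi y^\beta\,\frac{u_f}{f(t)-f(q^\beta t)} .
\]
On $H_\beta$, the derivative of $f(s_at)-f(q^\beta t)$ along $a^\vee$ is
$-2(\partial_{a^\vee}f)(q^\beta t)$. It is nonzero for some $f$, as $T\to T/W$ is \'etale
at the generic points of $H_{-\beta}$. So the pole is simple and~\eqref{R} holds.

Conversely, let $\Psi$ be a wave operator, and suppose that the coefficients of
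$D_f=\Psi f\Psi^{-1}$ of height less than $\hgt\delta$ are regular. Taking residues in
$D_f\Psi=\Psi f$ shows that $\Res_\beta f_\delta$ is the coefficient of $y^\delta$ in
$\Psi y^\beta c_\beta\,(f(t)-f(q^\beta t))=0$. So $f_\delta$ is regular.

The series whose $\delta$-th coefficient has slope $K\delta$ form a ring, in which
series with constant term $1$ are invertible. This gives the ``if'' part. For the
``only if'' part, use induction and
\begin{equation}\label{recursion}
 \big(f(t)-f(q^\delta t)\big)\psi_\delta=
 \sum_{\beta\ne0}q^{\omega(\beta,\delta)/2}f_\beta(q^{\delta-\beta}t)\,\psi_{\delta-\beta}.
\end{equation}
For generic $\xi$, the $\mu\in P$ that are $\xi$-maximal in their orbits do not lie in a
hyperplane. Choose one with $\la\mu,\delta\ra\ne0$ and let $f$ be its orbit sum. Then
$f(t)-f(q^\delta t)$ has the same $\xi$-degree as $f$, so
$\deg_\xi\psi_\delta\le\la K\delta,\xi\ra$.
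\end{proof}

\begin{Lem}\label{compare}
(a) Let $\Psi,\Psi'$ be wave operators and $S=\{\beta:c_\beta\ne c'_\beta\}$. There is
$U\in\CD$ with constant term $1$ such that $\Psi-U\Psi'$ is supported on $S+\Gamma$. If both
have slope $K$, then $U$ can be chosen to be a gauge. If $\gamma\in S$ does not lie in
$(S\setminus\{\gamma\})+\Gamma$, then $c_\gamma-c'_\gamma$ is regular.

(b) After a gauge, a wave operator with a slope is supported on the monoid generated by
its active vectors.
\end{Lem}

\begin{proof}
Take $\delta\notin S+\Gamma$ of least height with $\psi_\delta\ne\psi'_\delta$.
By~\eqref{R} the difference is regular. Multiply $\Psi'$ on the left by
$1+y^\delta(\psi_\delta-\psi'_\delta)$ and continue. Afterwards, by~\eqref{R} again,
$\psi_\gamma-\psi'_\gamma$ has no pole other than $H_\gamma$. This proves (a). For (b),
a lowest coefficient outside of that monoid is regular and is removed in the same way.
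\end{proof}

In particular, the residues determine a system up to conjugation, and the residues
together with the slope determine it up to gauge.

\subsection{Prescribing the slope}

\begin{Lem}\label{growth}
Let $\psi$ be a rational function whose poles are simple and lie along hypersurfaces
$H_\beta$. Let $\CK\subset P\otimes\BR$ be a point or a convex set of dimension at least
two. If each $\Res_\beta\psi$ has all slopes in $\CK$, then so does $\psi-g$ for some
$g\in\BC[T]$.
\end{Lem}

\begin{proof}
For $\xi$ outside of the walls $a^\perp$, expand $\psi=\sum_\mu g_\mu(\xi)t^\mu$ in
decreasing $\xi$-degree. The coefficient $g_\mu(\xi)$ is constant on each chamber.

At a general point $\eta$ of a wall $a^\perp$, expand only the denominators not parallel
to $a$. This gives a series indexed by $P/\BZ\bar a$ with terms $t^\mu\phi_\mu(t^{\bar a})$,
where the $\phi_\mu$ are rational. Their residues are the terms of the $\eta$-expansions of
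the residues of $\psi$. So if $\la\mu-\kappa,\eta\ra>0$ for some $\kappa\in\CK$, then
$\phi_\mu$ is a Laurent polynomial, and $g_\mu$ does not jump at $\eta$.

The union over $\kappa\in\CK$ of the half-spaces $\la\mu-\kappa,\xi\ra>0$ is connected,
by the assumption on $\CK$. Hence $g_\mu(\xi)$ takes a single value $g_\mu$ on it; put
$g_\mu=0$ if the union is empty. If $g_\mu\ne0$, then $\la\mu,\xi\ra\le\deg_\xi\psi$ on
such a half-space, which bounds $\mu$. Now $g=\sum g_\mu t^\mu$ has the required property.
\end{proof}

\begin{Cor}\label{reslope}
If each $c_\beta$ has slope $K\beta$, then the system is conjugate to one of slope $K$.
\end{Cor}

\begin{proof}
Correct the $\psi_\delta$ in order of height, multiplying $\Psi$ on the left by
$1-y^\delta g$. By~\eqref{R}, Lemma~\ref{growth} applies at each step.
\end{proof}

\section{Explicit residues and classification}\label{sec:class}

\subsection{Standard systems}
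Let $R\subset\Phi$ be an irreducible root subsystem of rank at least two, with positive
roots $R_+$ and simple roots $a_i$. Choose $W(R)$-invariant numbers $d_a>0$. Put
$\beta_a=d_aa^\vee$, $\beta_i=\beta_{a_i}$ and $Q=\bigoplus\BZ\beta_i$. We require
$\la a,Q\ra\subset d_a\BZ$, which means that $d_a$ is either constant or proportional to
$|a|^2$. Define $n_a\in\{1,2\}$, $p_a$ and $r_a$ by
\[
 \la a,Q\ra=n_ad_a\BZ,\qquad p_a=q^{d_a},\qquad r_a=p_a^{n_a/e_a}.
\]
Finally, choose nonzero polynomials $F_a(z)$ of degree at most $n_ae_a$, depending only on
the $W(R)$-orbit of $a$. Put $N_a(z)=F_a(z)F_a(z^{-1})$. We drop the index $a$ when it is
clear.

Consider the formal $c$-function $\mathbf c(t)=\prod_{a\in R_+}\mathsf c_a(t^{\bar a})$, where
\begin{equation}\label{cfunction}
 \frac{\mathsf c_a(rz)}{\mathsf c_a(z)}=\frac{F_a(r^{1/2}z)}{\prod_{k=1}^{n}(1-p^{-k}z^{-e})}.
\end{equation}
Only the rational functions $\mathbf g_\beta(t)=\mathbf c(q^\beta t)/\mathbf c(t)$,
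$\beta\in Q$, will be used. For $\omega=0$ and $\Gamma=\sum\BZ_{\ge0}\beta_i$, the
\emph{standard residues} are
\[
 c_\beta=\Res_\beta\mathbf g_\beta\qquad(\beta=m\beta_b,\ b\in R_+,\ m\in\BZ_{>0}),
\]
and all other $c_\beta$ are zero.

To compute them, recall that $q^\beta t=s_bt$ on $H_\beta$. The factors of $a$ and $s_ba$
cancel if both roots are positive. The remaining positive roots other than $b$ fall into
pairs $\{a,-s_ba\}$, which we call the \emph{pairs of $b$}. Set
\begin{gather*}
 \Lambda_L(x;p)=\prod_{k=0}^{L-1}(1-p^kx)(1-p^{-k-1}x^{-1}),\\
 c^\circ_m=\frac{-1}{(p_b;p_b)_{m-1}(p_b^{-1};p_b^{-1})_m},\qquad
 \hat c_m(\tau)=\prod_{k=0}^{2m/n_b-1}F_b\big(\tau r_b^{\,k+1/2-m/n_b}\big),
\end{gather*}
where $(x;p)_m=\prod_{k=0}^{m-1}(1-p^kx)$ and $\tau^{e_b}=1$. On the component of $H_\beta$
where $t^{\bar b}$ has sign $\tau$, we get
\begin{equation}\label{closed}
 c_\beta=c^\circ_m\,\hat c_m(\tau)\prod_{\{a,-s_ba\}}
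 \frac{\prod_{k=0}^{L_a/n_a-1}N_a(r_a^{k+1/2}t^{\bar a})}{\Lambda_{L_a}(t^a;p_a)},
 \qquad L_a=\frac{\la a,\beta\ra}{d_a}.
\end{equation}
Each factor has slope $0$, since $\deg F_a\le n_ae_a$. The numbers $\hat c_m(\tau)$ satisfy
\begin{equation}\label{hyper}
 \hat c_0=1,\qquad
 \hat c_{m+n}(\tau)=N\big(\tau p^{\pm(m+n/2)/e}\big)\,\hat c_m(\tau)\ \ (m\ge0),\qquad
 \hat c_1(\tau)^2=N(\tau)\ \text{ if }n=2 .
\end{equation}

\subsection{Systems of the second kind}
Let $R$ be simply-laced, so that $d_a=d$ and $n_a=e_a=1$. The pairs of $b$ are then the
decompositions $b=a+a'$ into positive roots. For $\theta=(\theta_i)$ real, define
$K_\theta\beta_i=\theta_ia_i$.

\begin{Lem}\label{orient}
If $\theta_i-\theta_j=\pm1$ for all adjacent $i,j$, then for each $b\in R_+$ there are signs
such that $K_\theta\beta_b\equiv\sum_{\{a,a'\}}\pm a\pmod{\BR b}$, the sum being over the pairs
of $b$.
\end{Lem}

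\begin{proof}
Identify $\beta_a$ with $a$. Suppose that $\theta$ has a local maximum at $i$, and let
$\theta'$ be obtained by lowering $\theta_i$ by $2$. Comparing the coefficients of $a_i$ gives
\[
 K_\theta b=s_iK_{\theta'}s_ib+\la b,a_i^\vee\ra a_i .
\]
By~\cite[Proposition 4.12]{L}, the longest element has a reduced word adapted to any given
orientation. In our terms, each letter is a local maximum after the previous letters have
been lowered. Some initial segment $w$ of this word makes $w^{-1}b$ simple. Hence
$K_\theta b\equiv\sum\la b,a^\vee\ra a$, summed over the $a>0$ with $w^{-1}a<0$. If $a$ and
$s_ba$ are both positive, they occur together and cancel modulo $b$. From each pair of $b$
exactly one root occurs.
\end{proof}

Let $\omega(\beta_i,\beta_j)=dw_{ij}$, where $w_{ij}=\pm\frac12$ for adjacent $i,j$ and
$w_{ij}=0$ otherwise. Choose $\nu=(\nu_i)$ with $\nu_i-\nu_j=w_{ij}$ for adjacent $i,j$. On
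the positive real part of $H_\beta$, let $\tilde c_\beta$ be given by~\eqref{closed} with
\[
 N(z)=z^{1/2}+z^{-1/2},\qquad F=\sqrt N .
\]
The \emph{residues of the second kind} are
$c_\beta=(q^{\beta/2}t)^{K_\nu\beta}\,\tilde c_\beta$. For $\beta=m\beta_b$, the factor of a
pair lies in $t^{ma/2}\BC(t^a)$. So Lemma~\ref{orient} for $\theta=2\nu$ shows that $c_\beta$ is
a rational function on $H_\beta$.

\subsection{Main results}

\begin{Thm}\label{existence}
The standard residues are the residues of a system of slope $0$, which can be chosen to
depend polynomially on the coefficients of the $F_a$. The residues of the second kind are
also the residues of a system.
\end{Thm}

We call these systems \emph{standard} and \emph{of the second kind}. The proof is given in
Appendix~\ref{app:exist}. Our main theorem is the converse.

\begin{Thm}\label{main}
Let $D$ be a system which has a slope. Assume one of the following:
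\begin{enumerate}
\item[(i)] $\omega=0$, and $\Phi$ has no component of type $G_2$;
\item[(ii)] $\omega$ is arbitrary, and all components of $\Phi$ are simply-laced.
\end{enumerate}
After a gauge, shrinking $\Gamma$, and a monomial change, $D$ is conjugate to a system whose
wave operator is a product of commuting wave operators, indexed by the irreducible
components of a root subsystem $R\subset\Phi$. For a component $\{\pm a\}$, the factor is
supported on a ray in $\BR a^\vee$ and its coefficients depend only on $t^{\bar a}$. For a
component of rank at least two, the factor is standard or, in case (ii) only, of the
second kind.

In case (i), one may have to adjoin to $P$ the halves of the long roots of the components of
$R$ of type $C_\ell$, $\ell\ge2$.
\end{Thm}

The proof is given in Appendix~\ref{app:class}. For $\omega=0$ and $K=0$ it uses no
enlargement of $P$ and no monomial change other than a rescaling. Together with
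Lemma~\ref{compare}, this gives the statement from the Introduction:

\begin{Cor}\label{slopezero}
In case (i), a system of slope $0$ becomes a product of one-variable systems and standard
systems after rescaling $y$ and conjugating by a power series in $y$.
\end{Cor}

\begin{Rem}\label{MK}
The Macdonald--Koornwinder operators, expanded deep in a Weyl chamber and conjugated by a
power function, form a system of slope $0$ with $\omega=0$. Its wave operator is the basic
Harish-Chandra series~\cite{LS,St}. By the rank reduction in \emph{loc.\,cit.}, the part of this
series along a simple root is the Askey--Wilson one, with $1$, $2$ or $4$ free parameters. Its
$c$-function has the form~\eqref{cfunction} with $\deg F_a=n_ae_a$, the zeros of $F_a$ being
given by the dual parameters. For example, if $n=e=1$ and $x=t^{a_i}$, then
\[
 \psi_{m\beta_i}=\frac{(\mathsf t;p)_m(\mathsf tx;p)_m}{(p;p)_m(px;p)_m}\,(p/\mathsf t)^m,
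 \qquad F(z)=\mathsf t^{-1/2}(1-\mathsf tp^{-1/2}z).
\]
So in the range of Theorem~\ref{main}, the standard systems with generic $F_a$ are the
Macdonald--Koornwinder systems, and the others are their limits. No proof below uses this
identification.
\end{Rem}

\begin{Rem}
Nothing more can be said about the factors of rank one, as commutativity imposes no
condition on a single operator. We do not classify the systems of type $G_2$, nor the
non-simply-laced ones with general $\omega$.
\end{Rem}

\section{Toda systems in simply-laced types}\label{sec:toda}

Let $R$ be irreducible and simply-laced of rank $\ell\ge2$, with all $\beta_i$ active. Write
$\omega(\beta_i,\beta_j)=dw_{ij}$. Up to rescaling, Theorem~\ref{main} leaves three cases:
\[
\begin{array}{l|c|c|c}
 & N(z) & w_{ij}\ \text{for adjacent } i,j & \sigma\\ \hline
 \text{Macdonald} & z+z^{-1}-u & 0 & 0\\
 \text{Toda} & 1 & 0 & 1\\
 \text{second kind} & z^{1/2}+z^{-1/2} & \pm\frac12 & \frac12
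\end{array}
\]
Let $\Theta=\{\theta\in\BR^\ell:|\theta_j-\theta_i+w_{ij}|\le\sigma\text{ for adjacent }i,j\}$.
For $\sigma>0$ and $\mathbf k\in\BZ^\ell$, let $\Theta_{\mathbf k}$ be the intersection of
$\Theta$ with the box $\prod_i[\sigma k_i,\sigma(k_i+1)]$. It has nonempty interior exactly when
\[
 \epsilon_{ij}:=k_j-k_i+w_{ij}/\sigma\in\{-1,0,1\}\quad\text{for all adjacent }i,j.
\]
Call such $\mathbf k$ \emph{admissible}. The corresponding sets $\Theta_{\mathbf k}$ cover
$\Theta$.

\begin{Thm}\label{toda}
(a) In each of the three cases, a system of slope $K$ with the given residues exists if and
only if $K=K_\theta$ with $\theta\in\Theta$. It is unique up to gauge.

(b) Let $\sigma>0$. For each admissible $\mathbf k$ there is a system $D^{\mathbf k}$ with
these residues having all the slopes $K_\theta$, $\theta\in\Theta_{\mathbf k}$. Each
$D^{\mathbf k}_f$ is a polynomial in $y$.

(c) Let $\sigma=1$. Up to a monomial change, $D^{\mathbf k}$ is the modified quantum
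difference Toda system of~\cite{GT} attached to any pair of Sevostyanov triples with
$(\epsilon^+_{ij}-\epsilon^-_{ij})/2=\epsilon_{ij}$.
\end{Thm}

Thus, up to gauge and monomial change, the $3^{\ell-1}$ systems of~\cite{GT} exhaust the
second line of the table. The third line carries a parallel collection of polynomial systems.

\begin{proof}
(a) As $c_{\beta_i}$ is a nonzero constant, $K\beta_i\in\BR a_i$. The inequalities are those
of Lemma~\ref{ranktwo}. Conversely, for $\beta=m\beta_b$ the factor of a pair in~\eqref{closed}
has $\xi$-degree $-m\sigma|\la a,\xi\ra|$. Put $\nu=0$ in the first two cases. Modulo constant
vectors, $\Theta-\nu$ is the convex hull of the vectors $\sigma\theta$, with $\theta$ as in
Lemma~\ref{orient}. That lemma therefore shows that $c_\beta$ has slope $K_\theta\beta$ for all
$\theta\in\Theta$. Now apply Corollary~\ref{reslope} and Lemma~\ref{compare}.

(b) We may assume $d=1$. We first need one-variable wave operators with the given residues and
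with all slopes $\theta\in[\sigma k,\sigma(k+1)]$. The monomial change $M\beta_i=a_i$ preserves
these residues and shifts $\theta$ by $1$. For $\sigma=1$ it is thus enough to take
\begin{equation}\label{rankone}
 \psi_m=\prod_{k=1}^m(1-q^{-k})^{-1}(1-q^{-k}x^{-1})^{-1},\qquad x=t^{a_i}.
\end{equation}
This is the wave operator of $(1-qy)x^{1/2}+x^{-1/2}$. Its residues are $c_m^\circ$, and it has
all slopes in $[0,1]$.

For $\sigma=\frac12$ we use~\eqref{example}. Let us check that $[\mathbf D_1,\mathbf D_2]=0$.
The coefficients of $t_1t_2^2$, $t_2^2t_3$ and $t_1t_2t_3$ give the only nontrivial conditions:
\begin{gather*}
 E(B)E(A+qB)=E(A+B)E(qB),\qquad E(A)E(q^{-1}A+B)=E(A+B)E(q^{-1}A),\\
 E(qA)+E(A+B)+E(q^{-1}B)=E(A)+E(qA+q^{-1}B)+E(B).
\end{gather*}
The last is immediate. The first follows by applying four times the identity
\[
 (1+uB)(1+u'A+q^{1/2}uB)=(1+u'A+uB)(1+q^{1/2}uB)\qquad(u,u'\in\BC).
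\]
The second follows in the same way, exchanging $A,B$ and inverting $q$ in this identity.

So~\eqref{example} defines a system for $W=S_3$. It has slope $0$, since a symmetric $f$ is a
combination of monomials in the elementary symmetric functions whose Newton polytopes lie in
$\Newt(f)$. By~\eqref{recursion} both simple roots are active, and $w_{12}=-\frac12$. By
Lemma~\ref{ranktwo}, $N$ is proportional to $z^{1/2}+z^{-1/2}$ at both of them. Setting $B=0$ or
$A=0$ leaves the operators $t_1+E(A)t_2$ and $E(B)t_2+t_3$. By~\eqref{recursion}, their wave
operators have all slopes in $[-\frac12,0]$ and in $[0,\frac12]$, respectively.

Now correct $\Psi$ in order of height, as in Corollary~\ref{reslope}. If $\delta$ is a multiple
of some $\beta_i$, make $\psi_\delta$ equal to the one-variable coefficient just found; the
difference is regular by~\eqref{R}. Otherwise $\{K_\theta\delta:\theta\in\Theta_{\mathbf k}\}$
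has dimension at least two, and Lemma~\ref{growth} applies. This gives $D^{\mathbf k}$.

Pick $\theta,\theta'\in\Theta_{\mathbf k}$ with $\theta_i\ne\theta'_i$ for all $i$. The polytopes
$\Newt(f)+K_\theta\delta$ and $\Newt(f)+K_{\theta'}\delta$ are disjoint for all but finitely many
$\delta$, so $D_f^{\mathbf k}$ is a polynomial.

(c) In the notation of~\cite{GT}, put $q=v^{-2}$, $t^\mu=T_{2\mu}$ and
$y^{\beta_i}=e^{-\alpha_i}T_{\nu_i^--\nu_i^+-\alpha_i}$. Then
$\omega(\beta_i,\beta_j)=(\epsilon^+_{ij}-\epsilon^-_{ij})/2$. By~\cite[Theorem 4.9]{GT} and its
proof, the operators attached to finite-dimensional modules form a system with
$\psi_{\beta_i}\ne0$. Moreover, such an operator is a combination of terms $y^\beta t^\mu$ for which
$\mu$ and $\mu-\beta$ are weights of the module. So the system has the slopes $\theta=(s,\dots,s)$
for all $s\in[0,1]$.

These slopes force $\psi_{m\beta_i}$ to be a constant multiple of~\eqref{rankone}, and~\eqref{R}
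determines the constants from the first one. By the proof of Theorem~\ref{main}, the residues are
of Toda type. The monomial change $M\beta_i=k_ia_i$ takes $D^{\mathbf k}$ to a system with the same
$\omega$ and the same slopes $(s,\dots,s)$. After rescaling, the residues are also the same. For
irrational $s$ the only gauge is $1$, so the two systems coincide.
\end{proof}

\section{An additional family in type $G_2$}\label{sec:G2}

Let $R$ be of type $G_2$, with $d_a=1$ for short roots and $d_a=3$ for long roots. Then
$n_a=e_a=1$. We now allow one of the functions $F_a$ to have a pole:
\[
 F_{\mathrm{short}}(z)=\frac{(1-q^{-1}uz)(1-quz)}{1-uz},\qquad F_{\mathrm{long}}(z)=1-uz .
\]

\begin{Thm}\label{G2}
Let $u\in\BC^\times$ with $\arg u\notin\pi\BQ$. For these $F_a$, the functions~\eqref{closed} are
the residues of a system of slope $0$ with $\omega=0$. It is not conjugate to a standard system.
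\end{Thm}

\begin{proof}
The factors in~\eqref{closed} still have slope $0$. By Proposition~\ref{generic}, it suffices to
show that the pole of $F_{\mathrm{short}}$ contributes no poles to $c_\beta$.

The product $\prod_{k=0}^{L-1}F_{\mathrm{short}}(q^kz)$ is a polynomial for $L\ge2$. A pair of short
roots has $L_a=1$ only if $\beta=\beta_b$, where $b=a+a'$ is the highest short root. In that case
$\{b+a,b+a'\}$ is a pair of $b$ consisting of long roots, also with $L=1$. As $t^b=q^{-1}$ on
$H_\beta$, its numerator is $N_{\mathrm{long}}(q^{3/2}t^{b+a})=N_{\mathrm{long}}(q^{1/2}t^a)$. This
cancels the denominator of $N_{\mathrm{short}}(q^{1/2}t^a)$.

Finally, for the short simple root, $\hat c_{m+1}/\hat c_m=N_{\mathrm{short}}(q^{m+1/2})$ is not a
Laurent polynomial in $q^m$. So the residues are not standard.
\end{proof}

\begin{Rem}
This choice of $F_a$ is modelled on the $AG_2$ Calogero--Moser--Sutherland operator, whose
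integrability was proved by M.~Feigin and M.~Vrabec~\cite{FV}.
\end{Rem}

\appendix

\section{Proof of Theorem~\ref{existence}}\label{app:exist}

\begin{Prop}\label{generic}
Let the $F_a$ be rational functions, none of whose zeros or poles in $\BC^\times$ has argument in
$\pi\BQ$. Suppose that the functions~\eqref{closed} have slope $0$, and have poles only where
$t^a\in p_a^{\BZ}$ for some root $a\ne\pm b$. Then they are the residues of a wave operator of
slope $0$.
\end{Prop}

\begin{proof}
We construct $\psi_\delta=g/h$ by induction on height. Here $h$ is the product of the $h_\beta$ over
all $\beta=m\beta_b$ with $\delta-\beta\in\Gamma$. Condition~\eqref{R} prescribes $g$ as a rational
function on the reduced hypersurface $\{h=0\}$. We claim that this function is regular. Granting
this, it lifts to $\BC[T]$, and Lemma~\ref{growth} arranges the slope.

A hypersurface is Cohen--Macaulay, so regularity may be checked in codimension one. It is therefore
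enough to solve~\eqref{R} analytically near a very general point $t_0$ of a component $Z$ of
$\{t^a=p_a^k,\ t^{a'}=p_{a'}^{k'}\}$, where $a'\ne\pm a$ and $k,k'\in\BZ$.

The set $R^0=\{a\in R:t_0^a\in p_a^\BZ\}$ is a root subsystem. Write $|t_0|=q^\lambda$, and let
$\mathcal V=W(R^0)\lambda-\lambda\subset Q$, with the action $s\cdot v=s(\lambda+v)-\lambda$. In
logarithmic coordinates centered at $t_0$, roots are linear functions. For $v\in\mathcal V$, let
$\Delta_v$ be the product of the $a\in R^0_+$ with $\la a,\lambda+v\ra<0$. These are the positive
roots of $R^0$ for which $s_a\cdot v$ is higher than $v$.

Each $t^{\bar a}$ is either nonconstant on $Z$ or has argument in $\pi\BQ$ there. So the factors
coming from the $F_a$ are units at $t_0$, and~\eqref{cfunction} gives
$\Delta_0\mathbf g_v=\Delta_v\cdot(\text{unit})$. For $v\in\mathcal V$ with $\hgt v>0$, put
\[
 \phi_v=\Delta_0\,\mathbf g_v(t)\,\psi_{\delta-v}(q^vt).
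\]
These functions are regular at $t_0$. Since
$\mathbf g_{v+\beta}(t)=\mathbf g_v(t)\mathbf g_\beta(q^vt)$ and $c_\beta=\Res_\beta\mathbf g_\beta$,
condition~\eqref{R} for $\psi_{\delta-v}$ says precisely that
\begin{equation}\label{GKM}
 \phi_v\equiv\phi_{s_a\cdot v}\pmod a\qquad\text{for every }a\in R^0_+\text{ dividing }\Delta_v .
\end{equation}
It remains to find a regular $\phi_0$ satisfying~\eqref{GKM} for $v=0$. Then $\phi_0/\Delta_0$ is a
local solution.

We use the restrictions to fixed points of the equivariant Schubert classes of a partial flag variety
of type $R^0$, see~\cite{KK}. They are polynomials $\sigma^v_u$ $(u,v\in\mathcal V)$ such that
\[
 \sigma^v_u\equiv\sigma^v_{s_a\cdot u}\pmod a,\qquad \sigma^v_v=\Delta_v,\qquad
 \sigma^v_u=0\ \text{ if } u\ne v \text{ and } \hgt u\ge\hgt v .
\]
If $v$ is a highest index with $\phi_v\ne0$, then $\Delta_v$ divides $\phi_v$ by~\eqref{GKM}. Subtract
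$(\phi_v/\Delta_v)\sigma^v$ from the family and repeat. We obtain regular functions $f_v$ with
$\phi_u=\sum_vf_v\sigma^v_u$ whenever $\hgt u>0$. Take $\phi_0=\sum_vf_v\sigma^v_0$.
\end{proof}

This proves the first assertion of Theorem~\ref{existence} for a Zariski dense set of polynomials
$F_a$. The numerator $g$ of $\psi_\delta$ lies in the finite-dimensional space given by
$\Newt(g)\subset\Newt(h)$. Conditions~\eqref{R} are linear equations on $g$, whose matrix does not
depend on the $F_a$. By induction, their right-hand side is polynomial in the coefficients of the
$F_a$. So they are solvable for all $F_a$, with a solution which is again polynomial.

For the second kind, we may take $P=\BZ R$ and then pull back. In a simply-laced root system, two
non-proportional roots generate a saturated sublattice of $\BZ R$. So $Z$ is the whole intersection,
its positive real points are Zariski dense, and we may choose $t_0$ positive. Near $t_0$, the
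substitution $\psi_\eta=(q^{\eta/2}t)^{K_\nu\eta}\tilde\psi_\eta$ turns~\eqref{R} into the same
condition with $\omega=0$ and residues $\tilde c_\beta$. The function $F=\sqrt N$ is an analytic unit
near the positive axis. Hence the local argument above applies unchanged and constructs the
$\psi_\delta$. \qed

\section{Proof of Theorem~\ref{main}}\label{app:class}

By Lemma~\ref{compare}(b), we may assume that $\Gamma$ is generated by the active vectors. They lie on
finitely many rays, so they span a pointed polyhedral cone $C$. Let $\beta_i=d_ia_i^\vee$ be the
shortest active vectors on the edges of $C$, and put $s_i=s_{a_i}$. Fix a $W$-invariant Euclidean norm
on $V$. We will use the following facts repeatedly.

$\bullet$ By~\eqref{R}, $\psi_\delta$ has a pole along $H_\eta$ only if $\eta$ is active and
$\delta-\eta\in\Gamma$. So $c_\gamma$ is regular if $\gamma$ lies on an edge of $C$ or is indecomposable
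in $\Gamma$. Having a slope, it is then either zero or nowhere zero on each component of $H_\gamma$.
Components of the latter kind are called \emph{active}.

$\bullet$ If $\eta,\eta'$ are not parallel, each component of $H_\eta$ meets each component of
$H_{\eta'}$, transversally.

$\bullet$ If $t\in H_\eta$ and $|t|=q^\lambda$, then $|\lambda+\eta|=|\lambda|$.

$\bullet$ As $\Phi$ contains no $G_2$, no coroot lies strictly inside an acute angle formed by two
coroots.

\subsection{The square relation}

\begin{Lem}\label{square}
Let $\gamma\in C$ be resonant and not parallel to $\beta_i$, with $L=\la a_i,\gamma\ra>0$. For $m>0$ put
$\alpha=ma_i^\vee$, $\alpha'=(m+L)a_i^\vee$ and $\beta=s_i\gamma$. On each component $Z$ of
$H_\alpha\cap H_\beta$,
\begin{equation}\label{S}
 q^{\omega(\gamma,\alpha)/2}\,c_\gamma(q^\alpha t)\,c_\alpha(t)=
 q^{\omega(\alpha',\beta)/2}\,\big[h_\alpha(t)\,\psi_{\alpha'}(q^\beta t)\,c_\beta(t)\big]_Z ,
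\end{equation}
and both sides are defined at the generic point of $Z$. If $c_\beta$ is regular, the bracket equals
$c_{\alpha'}(q^\beta t)c_\beta(t)$.
\end{Lem}

\begin{proof}
Let $\delta=\alpha+\gamma=\beta+\alpha'$. The points $0,\alpha,\delta,\beta$ are the vertices of an
isosceles trapezoid. If $Z\subset H_\eta$, then $\eta$ lies on its circumcircle. If
$q^\alpha Z\subset H_\eta$, then $\alpha+\eta$ does.

Suppose that $\psi_\delta$ has a pole along $H_\eta\supset Z$. As $a_i^\vee$ spans an edge of $C$, the
point $\eta$ lies in the closed strip between the parallel sides. So it lies on the arc from $\alpha$ to
$\delta$ or on the arc from $\beta$ to $0$. Unless $\eta=\alpha$ or $\eta=\beta$, it lies strictly inside
the angle between $a_i^\vee$ and $\gamma$, or the angle between $\beta$ and $-a_i^\vee$. Both angles are
acute, so this is impossible. Viewing the same arcs from $\alpha$ shows that $H_\gamma$ is the only
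possible pole of $\psi_\gamma$ containing $q^\alpha Z$.

Thus $h_\alpha h_\beta\psi_\delta$ is regular at the generic point of $Z$. Compute its restriction to $Z$
by~\eqref{R}, first through $H_\alpha$ and then through $H_\beta$. As $h_\beta(t)=h_\gamma(q^\alpha t)$ on
$H_\alpha$, this gives~\eqref{S}. The last assertion follows from $h_\alpha(t)=h_{\alpha'}(q^\beta t)$.
\end{proof}

\subsection{The root system}

\begin{Lem}\label{roots}
(a) The $a_i$ are the simple roots of a root subsystem $R\subset\Phi$.

(b) If $u\beta_i+u'\beta_j$ is active, with $i\neq j$ and $u'>0$, then $u'\ge1$.

(c) If $i,j$ are adjacent, then $n_{ij}:=-\la a_i,\beta_j\ra/d_i\in\{1,2\}$, and the active vectors on
the $i$-th edge are integer multiples of $\beta_i$.

(d) All active vectors lie in the group $Q$ generated by the active vectors on the edges.
\end{Lem}

\begin{proof}
Taking $\alpha=\beta_i$ in~\eqref{S}, we obtain:
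\begin{itemize}
\item[$(*)$] if $\gamma$ is active, indecomposable, not parallel to $\beta_i$, and $\la a_i,\gamma\ra>0$,
then $s_i\gamma$ is active.
\end{itemize}

(a) If $\la a_i,\beta_j\ra>0$ with $i\ne j$, then $(*)$ gives $s_i\beta_j\in C$. This is impossible, as
$\beta_j$ spans an edge. Vectors in an open half-space with pairwise non-acute angles are linearly
independent, and (a) follows.

Let $i,j$ be adjacent and $L_{ij}=-\la a_i,\beta_j\ra$. Taking $\gamma=s_i\beta_j$ in~\eqref{S}, we obtain:
\begin{itemize}
\item[$(**)$] if $m>0$ and $(m+L_{ij})a_i^\vee$ is active, then so is $ma_i^\vee$. In particular,
$d_i\le L_{ij}$.
\end{itemize}

(b) Let $\gamma$ be a counterexample with least $u'$, and then least $u$. It is indecomposable, and $u>0$.
By $(*)$ and minimality, $\la a_i,\gamma\ra\le0$. Hence $\la a_j,\gamma\ra>0$, and $s_j\gamma$ is active. By
minimality, $s_j\gamma=u\beta_i$, so $u\ge1$. Then $i,j$ are adjacent and $u'=uL_{ji}/d_j\ge1$ by $(**)$, a
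contradiction.

(c) Let $\alpha'=ma_i^\vee$ be active with $m<L_{ij}$, and put $\delta=\beta_j+\alpha'$. By~\eqref{R},
$\Res_{\beta_j}\psi_\delta$ has a pole along a component $Z$ of $H_{\beta_j}\cap q^{-\beta_j}H_{\alpha'}$. So
$\psi_\delta$ has another pole $H_\eta\supset Z$. The vector $\eta$ lies on the circle through
$0,\beta_j,\delta$, and by (b) its $\beta_j$-coordinate is $0$ or $1$. The circle meets $\BR a_i^\vee$ again at
$(m-L_{ij})a_i^\vee\notin C$. Hence $\eta=\delta$.

So $\delta$ is resonant, and it lies strictly between $\beta_j$ and $s_i\beta_j$. This happens only in type
$B_2$, with $m=L_{ij}/2$. Together with $(**)$, this proves (c).

(d) By (c), $Q$ is stable under all $s_i$. A lowest active $\gamma\notin Q$ is indecomposable and lies on no
edge. Choose $i$ with $\la a_i,\gamma\ra>0$. By $(*)$, the lower vector $s_i\gamma$ is active, hence lies in
$Q$, a contradiction.
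\end{proof}

If $\gamma$ is active and lies on the $i$-th edge, then $c_\gamma$ is a nonzero multiple of a character on some
component. So $K\gamma\in P+\BR a_i$. The image of $Q\cap\BR\beta_i$ in the lattice $(P+\BR a_i)/\BR a_i$ is
cyclic and can be lifted to $P$. Hence, after a monomial change,
\[
 K\beta_i=\theta_ia_i\qquad\text{for all }i .
\]
The residues on the edges are now constant on components. Put $\omega_{ij}=\omega(\beta_i,\beta_j)$ and
$\Omega_{ij}=\Omega(\beta_i,\beta_j)$.

\begin{Lem}\label{orth}
If $i\ne j$ are not adjacent, then $\omega_{ij}=\Omega_{ij}=0$.
\end{Lem}

\begin{proof}
Let $\delta=\beta_i+\beta_j$. By Lemma~\ref{roots}(b), the poles of $\psi_\delta$ lie in $H_{\beta_i}$,
$H_{\beta_j}$ and, if $\delta$ is resonant, $H_\delta$. We first exclude the last pole.

Let $\mathsf h_i,\mathsf h_j$ be the binomials defining the active parts of $H_{\beta_i},H_{\beta_j}$, and write
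$\psi_\delta=g/(\mathsf h_i\mathsf h_jh_\delta)$. By~\eqref{R}, $g/h_\delta$ is regular on $\{\mathsf h_i=0\}$. So
$g$ vanishes on $\{\mathsf h_i=h_\delta=0\}$, and $\mathsf h_jc_\delta$ is regular. As
$s_i\delta,s_j\delta\notin C$, relation~\eqref{S} shows that $c_\delta$ vanishes where
$\mathsf h_i(q^{-\beta_i}t)=0$ and where $\mathsf h_j(q^{-\beta_j}t)=0$. These two loci are disjoint in $H_\delta$,
since $|t^{a_i}|$ and $|t^{a_j}|$ cannot both be less than $1$ there. Thus
$c_\delta\,\mathsf h_j(t)/\mathsf h_j(q^{-\beta_j}t)$ is regular, has a slope, and has a zero on every component.
Hence $c_\delta=0$.

Now $h_{\beta_i}h_{\beta_j}\psi_\delta$ is regular. Computing it on $\{\mathsf h_i=\mathsf h_j=0\}$ in two ways
by~\eqref{R} gives $q^{\omega_{ij}/2}=q^{-\omega_{ij}/2}$. Finally, $\Omega_{ij}=\omega_{ij}$.
\end{proof}

\subsection{Adjacent simple roots}
Fix adjacent $i,j$, and put $p=q^{d_i}$, $n=n_{ij}$, $e=e_{a_i}$, $w=\omega_{ij}/d_i$. On the component where
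$t^{\bar a_i}$ has sign $\tau$, write $c_{m\beta_i}=c_m=c_m^\circ\hat c_m(\tau)$. Set $\hat c_0=1$. The degree of
a finite sum of real powers of $z$ means its largest exponent.

\begin{Lem}\label{ranktwo}
Assume that $w=0$ or that $n=e=1$. There is a nonzero $N_{ij}\in z^{-w}\BC[z^{\pm1}]$ satisfying~\eqref{hyper},
such that
\[
 N_{ij}(z)=N_{ij}(z^{-1}),\qquad \deg N_{ij}\le e\,\big(n-|\Omega_{ij}|/d_i\big).
\]
It is determined by $n$ and the numbers $\hat c_m(\tau)$. If only finitely many of these are nonzero, then
$\deg N_{ij}=ne$ and $\Omega_{ij}=0$. If $i,j$ are joined by a simple bond, then $N_{ij}$ and $N_{ji}$ are
proportional.
\end{Lem}

\begin{proof}
Put $\alpha=\beta_i$, $\beta=\beta_j$, $\gamma=s_i\beta=\beta+n\alpha$ and $x=t^{a_i}$. Write $s_ia_j=a_j+ka_i$,
so that $k\in\{1,2\}$. We read off $N=N_{ij}$ from $c_\gamma$. Fix a component $H$ of $H_\gamma$, and let $c_*$ be
the value of $c_\beta$ on $s_iH$.

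\medskip\noindent\emph{Step 1: poles and values of $c_\gamma$.}
The possible poles of the functions $\psi_{\beta+m\alpha}$ are the $H_{m'\alpha}$, $H_\beta$, $H_\gamma$ and, if
$n=2$, $H_{\beta+\alpha}$. On $H$ we have
\[
 h_{m'\alpha}=1-p^{m'}x,\qquad h_\beta=1-x^{-k},\qquad h_{\beta+\alpha}=1-p^{-1}x^{-1}\ \ (n=2).
\]
If $k=2$, then $c_\gamma$ has no pole at $x=-1$, because $\Res_\beta\psi_\gamma$ has none by~\eqref{R}. Hence
$\Lambda_n(x;p)c_\gamma$ is regular on $H$. For $m\ge1$ we have
\begin{equation}\label{values}
\begin{aligned}
 c_m\,c_\gamma|_{x=p^m}&=p^{w(m+n/2)}c_{m+n}c_*, &
 (1-x)c_\gamma|_{x=1}&=-p^{wn/2}c_nc_*,\\
 c_m\,c_\gamma|_{x=p^{-m-n}}&=p^{-w(m+n/2)}c_{m+n}c_*, &\quad
 (1-p^nx)c_\gamma|_{x=p^{-n}}&=p^{-wn/2}c_nc_* .
\end{aligned}
\end{equation}
The upper left formula is~\eqref{S}. Each of the others equates the two iterated residues, computed by~\eqref{R},
at a crossing through which no other pole passes. For the upper right, use $\psi_\gamma$ on
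$H_\beta\cap H_\gamma$, noting that $h_\gamma=1-x^k$ on $H_\beta$. For the lower row, use $\psi_{\gamma+m\alpha}$
on $H_{(m+n)\alpha}\cap H_\gamma$, with $m\ge1$ and $m=0$.

For $n=2$ we also need the double pole at $x=p^{-1}$; recall that $w=0$ in this case. At such a point, let $u,v$ be
the linear parts of $h_\alpha(t)$ and $h_\beta(q^\alpha t)$. The linear part of $h_\gamma$ is $v+ku$, and that of
$h_{\beta+\alpha}$ is proportional to $2v+ku$. Applying~\eqref{R} along $v=0$ and then along $u=0$, we find the most
singular terms
\[
 \psi_{\beta+\alpha}(q^\alpha t)\sim\frac{kc_1c_*}{v(2v+ku)},\qquad
 \psi_\gamma\sim\frac{kc_1^2c_*}{u(v+ku)(2v+ku)} .
\]
Therefore
\begin{equation}\label{double}
 (1-px)^2c_\gamma|_{x=p^{-1}}=-c_1^2c_* .
\end{equation}

\medskip\noindent\emph{Step 2: definition of $N$.}
Because of its slope, $\psi_\gamma$ involves only characters in $P\cap(\BR a_i+\BR a_j)$. For a double bond this
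lattice is $\BZ\bar a_i+\BZ\bar a_j$, so $c_\gamma|_H$ is a function of $t^{\bar a_i}$. For a simple bond the lattice
may contain $\BZ a_i+\BZ a_j$ with index $3$. In that case we replace $c_\gamma$, within this proof, by its average
over the dual group of order $3$. This affects neither the slope nor~\eqref{values}.

Suppose $c_*\ne0$. Put $z=p^{n/(2e)}t^{\bar a_i}$ and define $N$ by
\begin{equation}\label{defN}
 c_\gamma=c_*\,z^{w}N(z)/\Lambda_n(x;p).
\end{equation}
Then~\eqref{values} and~\eqref{double} become exactly~\eqref{hyper}, with both signs in the exponent. In particular,
$N\ne0$.

On $H$ the slope $K\gamma$ equals $(n\theta_i-k\theta_j)a_i=(w-\Omega_{ij}/d_i)a_i$. The exponents of $x$ in
$\Lambda_n$ range from $-n$ to $n$. So the exponents of $N$ lie in the interval
\begin{equation}\label{window}
 e\cdot\big[-n-\Omega_{ij}/d_i,\ n-\Omega_{ij}/d_i\big].
\end{equation}
Note also that $\Lambda_n$ is invariant under $z\mapsto z^{-1}$.

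\medskip\noindent\emph{Step 3: symmetry for $n=1$.}
If infinitely many $\hat c_m(\tau)$ are nonzero, then~\eqref{hyper} gives infinitely many values of $N$ and shows
that $N(z)=N(z^{-1})$ at these points. So $N$ is symmetric and is determined by the $\hat c_m(\tau)$.

Otherwise, for each $\tau$, the last nonzero $\hat c_m(\tau)$ gives two zeros $\tau p^{\pm(m+1/2)/e}$ of $N$.
By~\eqref{window}, $N=z^sN_0$, where $N_0$ is a symmetric Laurent polynomial of degree $e$ with these zeros. For some
$\tau$ we have $N(\tau p^{\pm1/(2e)})=\hat c_1(\tau)\ne0$. This forces $s=0$ and determines $N$.

So~\eqref{defN} holds with the same $N$ on all components with $c_*\ne0$. It also holds if $c_*=0$: then
by~\eqref{values}, $c_\gamma$ is regular and has a zero, hence vanishes. For a simple bond, the variables $z$
attached to $(i,j)$ and $(j,i)$ are mutually inverse and $w$ changes sign. So~\eqref{defN} shows that $N_{ij}$ and
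$N_{ji}$ are proportional.

\medskip\noindent\emph{Step 4: symmetry for $n=2$.}
We first show that $N'(\tau)=0$ whenever $\tau^e=1$. Keep only the terms of $\Psi$ in the face spanned by
$\alpha,\beta$. This is a wave operator for the group $\la s_i,s_j\ra$, with $\omega=0$. Let $\iota$ be the
anti-automorphism which fixes the $y^\eta$ and inverts $t$. By Proposition~\ref{wave},
$\check\Psi=\iota(\Psi)^{-1}$ is the wave operator of the system $f\mapsto\iota(D_{\iota f})$. The equality
$\iota(\check\Psi)\Psi=1$ reads
\[
 \sum_{\eta'}\check\psi_{\eta-\eta'}(q^{-\eta}t^{-1})\,\psi_{\eta'}(t)=0\qquad(\eta\ne0).
\]
The map $t\mapsto q^{-\eta}t^{-1}$ preserves each component of $H_\eta$ and reverses the normal direction. Only the
terms $\eta'=0$ and $\eta'=\eta$ can have a pole there. Hence $\check c_\eta(t)=c_\eta(q^{-\eta}t^{-1})$.

Thus $\check c_\eta=c_\eta$ on the edges. The same holds for $\eta=\beta+\alpha=s_j\alpha$, by Step 3 for the pair
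$(j,i)$, which has $n_{ji}=1$. By Lemma~\ref{compare}(a), the function
\[
 c_\gamma-\check c_\gamma=c_*\big(N(z)-N(z^{-1})\big)/\Lambda_2
\]
is regular. As $\Lambda_2$ has a double zero at $z=\tau$, we get $N'(\tau)=0$.

If infinitely many $\hat c_m(\tau)$ are nonzero, we conclude as in Step 3. Otherwise, for each $\tau$ and each parity
of $m$, the last nonzero $\hat c_m(\tau)$ gives two mutually inverse zeros of $N$. The only exception is the odd
sequence with $\hat c_1(\tau)=0$. In that case $N(\tau)=N'(\tau)=0$, which gives a double zero at $\tau$. So
by~\eqref{window}, $N=z^sN_0$ with $N_0$ symmetric of degree $2e$. For some $\tau$ we have
$N(\tau)=\hat c_1(\tau)^2\ne0$, while $N'(\tau)=N_0'(\tau)=0$. This forces $s=0$ and determines $N$.

In all cases, the bound on the degree follows from the symmetry and~\eqref{window}.
\end{proof}

\subsection{End of the proof}
We first normalize $\omega$. Monomial changes with $M\beta_i\in\BZ\bar a_i$ preserve the condition
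$K\beta_i\in\BR a_i$. On a simple bond we have $d_i=d_j$, and such a change at either end adds an arbitrary integer to
$\omega_{ij}/d_i$. Recall that the Dynkin diagram of $R$ is a forest.

\medskip
\emph{Case (ii).} By Lemma~\ref{ranktwo}, all $N_{ij}$ in a component are proportional, symmetric, and of degree at
most $1$. If they are Laurent polynomials, then all $\omega_{ij}/d_i$ are integers and can be made zero. Otherwise they
are proportional to $z^{1/2}+z^{-1/2}$, and $\omega_{ij}/d_i$ can be made equal to $\pm\frac12$ on every bond. After
rescaling, the residues on the edges are then those of the second kind.

\medskip
\emph{Case (i).} We have made one monomial change starting from $\omega=0$, so $\omega_{ij}\in d_i\BZ+d_j\BZ$. If some
$\omega_{ij}$ is nonzero, enlarge $P$ as in the statement of the theorem. Lemma~\ref{compare} and the lemmas of this
Appendix remain valid, since they use only the set $\Phi$, the reflections $s_i$, the slopes, and~\eqref{R}.

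Consider a double bond $\{i,j\}$ with $a_j$ long. Then $d_j/d_i=n_{ij}\in\{1,2\}$ and $\omega_{ij}\in d_i\BZ$. We can
change $\omega_{ij}$ by multiples of $d_j$ and of $2d_i/e_{a_j}$. So we can make it zero, unless $d_j=2d_i$, $e_{a_j}=1$
and $\omega_{ij}\notin d_j\BZ$. In that case the component is not of type $C_\ell$, so $j$ is joined to some $l$ by a
simple bond. Then $n_{ji}=n_{jl}=1$, and Lemma~\ref{ranktwo} gives $N_{ji}=N_{jl}\in\BC[z^{\pm1}]$. This contradicts
$\omega_{ij}\notin d_j\BZ$. Treating the simple bonds next, moving away from the double bond, we make $\omega=0$.

\medskip
Now consider a component of rank at least two on which $\omega=0$. For each of its vertices $i$ we have
$n_{a_i}=\min_jn_{ij}$, the minimum being over the neighbours of $i$. Let $N_i=N_{ij}$ for a neighbour attaining it.
Rescaling $y^{\beta_i}$ multiplies $N_i$ by an arbitrary constant. So we may assume that $N_i$ depends only on the orbit
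of $a_i$.

Being a polynomial in $z+z^{-1}$, it factors as $N_i(z)=F(z)F(z^{-1})$ with $\deg F\le ne$. If $n=2$, we also need
$F(\tau)=\hat c_1(\tau)$, which holds up to signs by~\eqref{hyper}. We may change the sign of $F$. We may also multiply
each $F(\tau)$ by $\tau$ without changing $N_i$: replace a factor $1-uz$ by $z-u$, or multiply a constant $F$ by $z$. So
the signs can be matched. By~\eqref{hyper}, the residues on the edges are then standard.

\medskip
For each component of rank at least two, take the wave operator given by Theorem~\ref{existence}. For each component of
rank one, take the part of $\Psi$ on that edge. The coefficients of each of these depend only on characters in the span
of its component. By Lemma~\ref{orth} they commute, so their product $\Psi'$ is a wave operator. Its residues $c'$ agree
with $c$ on the edges of $C$. By Lemma~\ref{compare}(a), it remains to prove that $c=c'$.

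Suppose not, and let $\gamma$ be a lowest vector with $c_\gamma\ne c'_\gamma$. By Lemma~\ref{compare}(a),
$u=c_\gamma-c'_\gamma$ is regular, and we may assume that $\Psi$ and $\Psi'$ agree on the edges. Choose $i$ with
$\la a_i,\gamma\ra>0$ and put $\beta=s_i\gamma$. Then $c_\beta=c'_\beta$, so the right-hand side of~\eqref{S} is the same
for $\Psi$ and $\Psi'$. Hence $u$ vanishes on $H_\gamma\cap q^\alpha H$ for every active component $H$ of every
$H_\alpha$ with $\alpha$ on the $i$-th edge.

If that edge carries infinitely many active vectors, this gives $u=0$. Otherwise it suffices to show that $c'_\gamma$ has
slope $K\gamma$, since $u$ is regular and has a zero on every component. This is clear if $c'_\gamma=0$.

If $c'_\gamma\ne0$, then $\gamma$ lies in the span of the component of $i$, which has rank at least two. By
Lemma~\ref{ranktwo}, $N_i$ has maximal degree, so this component is standard and $\omega=0$ on it. By
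Lemmas~\ref{orth} and~\ref{ranktwo}, $\Omega_{ij}=0$ for all $j$. So on this component
$\la K\eta,\beta_i\ra=\theta_i\la a_i,\eta\ra$, which means that $Ks_i=s_iK$.

Let $\gamma$ be a multiple of $\beta_b$. The pairs of $b$ are the images under $s_i$ of the pairs of $s_ib$, together with
the pair containing $a_i$. By~\eqref{closed}, $c'_\gamma(t)$ is the product of $c'_\beta(s_it)$ and a factor of slope $0$.
As $c'_\beta=c_\beta$ has slope $K\beta$, the function $c'_\gamma$ has slope $s_iK\beta=K\gamma$.

Thus $u=0$ in all cases. This contradiction proves Theorem~\ref{main}. \qed

\end{document}
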